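\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The doubly logarithmic modulus of continuity of generalized Dean--Kawasaki equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the regularity of the equation
$$d\rho=\Delta\rho^m\,dt-\nabla\cdot(\rho^{m/2}\circ dW)$$
with spatially correlated noise. For $m>1$ in every dimension, and for $m=1$ in dimension one, solutions with bounded data almost surely have modulus of continuity $(\log\log\frac1r)^{-\gamma}$ for every $\gamma<1$. For $m\ne2$ we show that this is false for every $\gamma>1$. In particular, the Dean--Kawasaki equation has solutions with smooth data and smooth noise which are almost surely not H\"older continuous.
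\end{abstract}
\maketitle

\section{Introduction}
Fluctuating hydrodynamics describes the density of a large particle system by a diffusion equation with conservative noise. The basic examples are the Dean--Kawasaki equation and its analogue for the zero range process, see \cite{FG23}. Well-posedness for regular noise coefficients was shown by Dareiotis and Gess \cite{DGe20}. Fehrman and Gess \cite{FG} extended it to the physical coefficients, including the square root. Supremum estimates for related equations are in \cite{DGe19}, and the propagation of the support is studied in \cite{GSU,SU}.

Much less is known about continuity. Without noise, the solutions are H\"older continuous \cite{CF}. For uniformly parabolic equations with linear gradient noise, Dareiotis and Gerencs\'er \cite{DG} proved almost sure continuity at each fixed point. Agresti, Sauerbrey and Veraar \cite{ASV} proved H\"older continuity when the noise is linear and smooth, and left the case of nonlinear gradient noise open. We show that for the equations of fluctuating hydrodynamics H\"older continuity fails, and we find the modulus that replaces it.

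We work on $[0,T]\times\T^d$, where $\T=\R/\mathbb Z$, with the equation
\begin{equation}\label{eq}
d\rho=\Delta\rho^m\,dt-\nabla\cdot(\sigma(\rho)\circ dW),\qquad \sigma(\xi)=\xi^{m/2},\qquad W=\sum_kf_k(x)w^k_t .
\end{equation}
Here $m\ge1$, and the $w^k$ are independent $d$-dimensional Brownian motions. We assume:

(1) constant variance: $\sum_kf_k^2=F$ is a positive constant;

(2) spatial correlation: $f_k\in C^1(\T^d)$, and $|\nabla f|^2:=\sum_k|\nabla f_k|^2$ is continuous;

(3) the initial datum $\rho_0$ is deterministic, non-negative and bounded.

By a solution we mean the stochastic kinetic solution of \cite[Theorem 1.1 and Example 1.3]{FG}. It exists, is unique, and has paths in $C([0,T];L^1)$. Almost surely, the $L^1$ distance between two solutions never exceeds its initial value. We measure regularity by
$$\Omega_r(\rho)=\operatorname{ess\,sup}\big\{|\rho(t,x)-\rho(s,y)|:\ s,t\in[r,T],\ |t-s|\le r^2,\ |x-y|\le r\big\}.$$
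Without noise, $\Omega_r$ decays like a power of $r$.

\begin{theorem}[Modulus of continuity]\label{upper}
Suppose that $m>1$ and $d\ge1$, or that $m=d=1$. For every $\gamma\in(0,1)$, almost surely,
$$\Omega_r(\rho)\le\big(\log\log\tfrac1r\big)^{-\gamma}\qquad\text{for all sufficiently small }r.$$
In particular, $\rho$ is almost surely continuous on $(0,T]\times\T^d$.
\end{theorem}

We call a continuous function $\rho_0:\T\to[0,\frac12]$ a \emph{hump} if its zero set is a proper arc containing $[-\frac14,\frac14]$, and if on the complementary arc it first increases strictly and then decreases strictly. Let $w_0(\omega)$ be the length of the part of the increasing side on which $\omega\le\rho_0\le2\omega$.

\begin{theorem}[Optimality]\label{lower}
Let $m\ge1$, $m\neq2$, $d\ge1$ and $W=\sqrt F\,w^1$. Let $\rho_0$ be a hump in the variable $x_1$. If $m>2$, assume also that $w_0(\omega)=o(\omega^{m/2-1})$ as $\omega\to0$. Then there is $c_m>0$ such that almost surely
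$$\limsup_{r\to0}\ \Omega_r(\rho)\log\log\tfrac1r\ \ge\ c_mF,\qquad \sup_{t\le T}\|\rho(t)\|_{C^\alpha}=\infty\quad\text{for all }\alpha>0 .$$
If $m>2$, then almost surely $\rho$ is not locally H\"older continuous in $(0,T)\times\T^d$.
\end{theorem}

For $m<2$ the datum may be $C^\infty$, and for $m>2$ it may be a Barenblatt profile. The case $m=2$ must be excluded, since constant noise then only translates the deterministic solution. For $m<2$ the steep fronts that we construct occur at times tending to zero. We do not decide the endpoint $\gamma=1$, and we do not prove the upper bound for $m=1$, $d\ge2$.

The local estimates combine the stochastic De Giorgi iteration of Hsu, Wang and Wang \cite{HWW} with intrinsic scaling \cite{DiB}. We also use Moser's logarithmic estimate \cite{Mo} with a martingale correction, a technique of Dareiotis and Gerencs\'er \cite{DG} and Wang \cite{Wa}. To iterate these estimates around all points at once, which is the obstacle described in \cite{ASV}, we use the near orthogonality of martingales on different time scales. The lower bound rests on a barrier in level set coordinates. The role of the running extrema of the noise, and comparison with a monotone path, come from the theory of stochastic Hamilton--Jacobi equations \cite{GG,GGLS}.

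{\sc Section 2} states the main intermediate results and deduces both theorems. {\sc Section 3} proves two probabilistic lemmas. {\sc Sections 4, 5} and {\sc 6} prove the reduction of oscillation. {\sc Section 7} constructs the steep fronts.

\section{Outline of the proofs}
The double logarithm has a simple heuristic explanation. At density $\omega$ and in time $t$, diffusion acts over the distance $\omega^{(m-1)/2}\sqrt t$. The noise moves the levels $\omega$ and $2\omega$ relative to each other by $\omega^{m/2-1}\sqrt t$. The ratio of these distances is $\omega^{-1/2}$ for every $m\neq 2$. A front of height $\omega$ can therefore be halved in width while losing only a fraction $e^{-c/\omega}$ of its height, and it survives $e^{c/\omega}$ halvings.

The proof of {\sc Theorem \ref{upper}} has four steps.
\begin{enumerate}
\item We regularize the equation and bound the solutions from above.
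\item We show that a sequence of scales rarely contains many on which a martingale is unusually large.
\item We show that on every other scale an oscillation of size at least $2\omega$ drops by $\exp(-\omega^{-1-o(1)})$.
\item We sum over all possible histories of the iteration and over a grid of base points.
\end{enumerate}

Choose $\chi_n\in C_c^\infty(0,\infty)$ with values in $[0,1]$ and equal to $1$ on $[1/n,n]$. Put $\sigma_n(\xi)=\int_0^\xi\chi_n\sigma'$ and $A_n(\xi)=m\xi^{m-1}+1/n$. The regularized equation is
\begin{equation}\label{reg}
d\rho^n=\nabla\cdot\Big(\big(A_n+\tfrac F2\sigma_n'^2\big)(\rho^n)\nabla\rho^n\Big)dt-\sum_k\nabla\big(f_k\sigma_n(\rho^n)\big)\cdot dw^k,\qquad\rho^n(0)=\rho_0 .
\end{equation}
We use the following facts from the construction in \cite[Section 5]{FG}. Equation \eqref{reg} has a non-negative, mass preserving weak solution, continuous in $L^2$, with $\rho^n$ and $(\rho^n)^{(m+1)/2}$ in $L^2(0,T;H^1)$. Along a subsequence, $\rho^n\to\rho$ in probability in $L^1([0,T]\times\T^d)$. The growth conditions required there hold uniformly in $n$, because $0\le\sigma_n\le\sigma$ and $0\le\sigma_n'\le\sigma'$.

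\begin{lem}\label{bounded}
$\lim_{\bar M\to\infty}\sup_n\PP\{\|\rho^n\|_{L^\infty([0,T]\times\T^d)}>\bar M\}=0$.
\end{lem}

Let $N$ be a continuous local martingale on an interval of length $\tau$, started at zero, with $d\ip N=h^2dt$. We call $|h|$ the \emph{rate} of $N$ and put $\|N\|=(\tau\int h^4dt)^{1/4}$. This quantity is unchanged when time is rescaled. Let $\chi(y)=y(1+|\log y|)$, an increasing function on $[0,\infty]$.

\begin{defn}
A sequence $(N_i)_{i\ge1}$ of such martingales is \emph{$K$-good} if
$$\sup_t|N_i(t)|\le K\log(i+1)\,\chi(\|N_i\|)\qquad\text{for all }i.$$
Otherwise it is \emph{$K$-bad}.
\end{defn}

\begin{lem}[Bad scales]\label{bad}
Let $\tau_{j+1}\le\tau_j/16$. For each $j$ let $(N_{j,i})_{i\geq1}$ be a sequence of martingales as above on $[t_0-\tau_j,t_0]$, all in one filtration. There are absolute constants $c,K_0>0$ such that, for $K\ge K_0$ and every finite set $\mathcal J$,
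$$\PP\{(N_{j,i})_i\text{ is $K$-bad for every }j\in\mathcal J\}\le e^{-cK^2|\mathcal J|}.$$
\end{lem}

For a base point $(t_0,x_0)$ write $Q(\varrho)=[t_0-\varrho^2,t_0]\times B_\varrho(x_0)$. For small $\varepsilon,\omega>0$ put
\begin{equation}\label{param}
\theta=\omega^\varepsilon,\qquad K=\log(1/\omega),\qquad L=\omega^{-1-3\varepsilon},\qquad\delta=e^{-L}.
\end{equation}
The third step is the following pathwise statement.

\begin{prop}[Reduction of oscillation]\label{osc}
Let $m,d$ be as in {\sc Theorem \ref{upper}}, let $0<\varepsilon\le\varepsilon_0(d)$ and $\bar M\ge1$, and let $\omega$ be sufficiently small in terms of $d,m,f,\varepsilon,\bar M$. Fix $n\ge\omega^{-m}$, a cylinder $Q(\varrho)\subset[0,T]\times\T^d$ with $\varrho\le\delta^7$, and numbers $0\le\mu<M\le\bar M$ with $M-\mu\ge2\omega$.

Then there is a sequence of martingales on $[t_0-\omega^2\varrho^2,t_0]$ with the following property. Almost surely, if the sequence is $K$-good and $\mu\le\rho^n\le M$ in $Q(\varrho)$, then
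$$\rho^n\ge\mu+\delta\ \text{ in }Q(\omega^{m+1}\varrho)\qquad\text{or}\qquad\rho^n\le M-\delta\ \text{ in }Q(\omega^{m+1}\varrho).$$
\end{prop}

\begin{proof}[Proof of {\sc Theorem \ref{upper}}]
Choose $\varepsilon\le\varepsilon_0$ with $1+3\varepsilon<1/\gamma$, and fix $\bar M$. For small $r$ put $\omega=(\log\log\frac1r)^{-\gamma}$ and $\varrho_j=\frac12\omega^{(m+1)j}\sqrt r$. Let $J$ be the last index with $\varrho_J\ge2r$. Then $J$ is comparable to $K^{-1}\log\frac1r$. Since $\log\frac1r=\exp(\omega^{-1/\gamma})$, for small $r$ we have
$$\varrho_0\le\delta^7,\qquad J\ge2\bar M/\delta .$$

Fix $n\ge\omega^{-m}$ and a base point with $t_0\in[r/2,T]$. To a word in $\{0,+,-\}^J$ we associate numbers $(\mu_j,M_j)$, starting from $(0,\bar M)$. The letter $+$ raises $\mu$ by $\delta$, the letter $-$ lowers $M$ by $\delta$, and the letter $0$ changes nothing. Call the word \emph{admissible} if $M_j-\mu_j\ge2\omega$ throughout. An admissible word has at least $J/2$ zeros. It determines, for each $j<J$, the sequence of martingales given by {\sc Proposition \ref{osc}} for $(\varrho_j,\mu_j,M_j)$.

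Suppose that $\rho^n\le\bar M$ and that the oscillation of $\rho^n$ on $Q(\varrho_J)$ exceeds $2\omega$. We build a word such that $\mu_j\le\rho^n\le M_j$ in $Q(\varrho_j)$ for all $j$. If the current sequence of martingales is bad, we write $0$. Otherwise we write a sign supplied by {\sc Proposition \ref{osc}}. The resulting word is admissible, and every one of its zeros marks a bad sequence. Applying {\sc Lemma \ref{bad}} to each fixed admissible word, we see that our event has probability at most $3^Je^{-cK^2J/2}$.

There is a grid of $Cr^{-d-2}$ base points such that every pair of points occurring in $\Omega_{r'}$, for $r'\in[r/2,r]$, lies in one of the cylinders $Q(2r)$. Since $K^2J\ge cK\log\frac1r$ and $K\to\infty$, for small $r$ we obtain
\begin{equation}\label{tail}
\PP\Big\{\sup_{r/2\le r'\le r}\Omega_{r'}(\rho^n)>2\big(\log\log\tfrac1r\big)^{-\gamma},\ \|\rho^n\|_\infty\le\bar M\Big\}\le r .
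\end{equation}

Sum \eqref{tail} over $r=2^{-k}$, $k_0\le k\le k_1$. Each $\Omega_{r'}$ is lower semicontinuous on $L^1$, so we may let $n\to\infty$, and then $k_1\to\infty$. Thus the probability that $\Omega_r(\rho)>3(\log\log\frac1r)^{-\gamma}$ for some $r\le2^{-k_0}$ is at most
$$2^{1-k_0}+\sup_n\PP\{\|\rho^n\|_\infty>\bar M\}.$$
Let $k_0\to\infty$, and then $\bar M\to\infty$ using {\sc Lemma \ref{bounded}}. The factor $3$ is removed by increasing $\gamma$.
\end{proof}

For the lower bound it suffices, by uniqueness, to take $d=1$. Write $z=\sqrt Fw^1$, and put $\zeta=z$ if $m<2$ and $\zeta=-z$ if $m>2$. An increase of $\zeta$ compresses the increasing side of the solution. Given $h_0>0$, put $t_0=0$ and
\begin{equation}\label{cascade}
t_{j+1}=\inf\{t>t_j:\zeta(t)=\zeta(t_j)+h_j\},\qquad h_{j+1}=\tfrac1{16}\sqrt{F(t_{j+1}-t_j)} .
\end{equation}
Let $t_\infty=\lim t_j$. For $\eta,Z\in(0,1)$ take $h_0=\eta Z$ and define the event
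$$E(\eta,Z)=\Big\{h_j\le2^{-j}Z\text{ for all }j,\quad\eta^3Z^2\le t_1\le t_\infty\le\eta Z^2,\quad\sup_{[0,t_\infty]}|z|\le Z\Big\}.$$
In {\sc Section 7} we prove the following.

\begin{prop}[Steep fronts]\label{front}
In the setting of {\sc Theorem \ref{lower}} there are $c_1,c_2>0$, depending only on $m$, with the following property. Fix $\eta<\min(1,T)$. For sufficiently small $\omega$ put
$$Z=c_1\min(1,\omega^{1-m/2}),\qquad J=\lfloor\tfrac14e^{c_2F/\omega}\rfloor .$$
Almost surely on $E(\eta,Z)$, there are two arcs of positive length, at distance at most $2^{-J}$, on which $\rho(t_J)\le\frac54\omega$ and $\rho(t_J)\ge\frac74\omega$ respectively.
\end{prop}

\begin{proof}[Proof of {\sc Theorem \ref{lower}}]
By the strong Markov property, the ratios $h_{j+1}/h_j$ are independent copies of $1/(16|G|)$, where $G$ is standard normal. As $\mathbb E\log(1/|G|)<1$, their logarithms have mean less than $-\log2$. Hence $\sup_j2^jh_j$ and $t_\infty$ are almost surely finite. By Brownian scaling, $p(\eta)=\PP(E(\eta,Z))$ does not depend on $Z$, and $p(\eta)\to1$ as $\eta\to0$.

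With probability at least $p(\eta)$, the event $E(\eta,Z)$ occurs for infinitely many $\omega=2^{-k}$. For such a small $\omega$ put $r=2^{1-J}$. Then $r<t_J<T$. {\sc Proposition \ref{front}} and continuity in $L^1$ give $\Omega_r(\rho)\ge\omega/2$, while $\log\log\frac1r\ge c_2F/(2\omega)$. Also $\|\rho(t_J)\|_{C^\alpha}\ge\frac12\omega r^{-\alpha}\to\infty$.

If $m>2$, then $Z$ and the times $t_j$ do not depend on $\omega$. All the fronts then lie in the compact time interval $[t_1,t_\infty]\subset(0,T)$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Proof of the two probabilistic lemmas}
\begin{proof}[Proof of {\sc Lemma \ref{bad}}]
Suppose that the $j$-th sequence is bad. Almost surely there are then $i_j\ge1$, $l_j\in\mathbb Z$ and a sign $s_j$ such that $\tilde N_j=s_je^{-l_j}N_{j,i_j}$ satisfies
$$\|\tilde N_j\|<1,\qquad\sup_t\tilde N_j\ge K\lambda_j/6,\qquad\text{where }\lambda_j=(1+|l_j|)\log(i_j+1).$$
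Fix these data for all $j\in\mathcal J$. Extend $\tilde N_j$ by zero to earlier times. Stop it when it reaches $K\lambda_j/6$, or when the integral defining $\|\tilde N_j\|^4$ reaches $1$. Its rate $h_j$ is then supported in $[t_0-\tau_j,t_0]$, and $\|h_j\|_{L^4}\le\tau_j^{-1/4}$. For $j'\le j$, H\"older's inequality gives
$$\int h_{j'}h_j\,dt\le\tau_{j'}^{-1/4}\tau_j^{-1/4}\tau_j^{1/2}\le2^{j'-j}.$$
So $\sum_j\lambda_j\tilde N_j$ has quadratic variation at most $3\sum\lambda_j^2$. On the event in question its final value is $\frac K6\sum\lambda_j^2$. By the exponential martingale inequality, this has probability at most $\exp(-K^2\sum\lambda_j^2/216)$. Summing over the data gives the bound
$$\Big(2\sum_{i\ge1}\sum_{l\in\mathbb Z}e^{-K^2(1+|l|)^2\log^2(i+1)/216}\Big)^{|\mathcal J|}\le e^{-cK^2|\mathcal J|}$$
for large $K$.
\end{proof}

From here to the end of {\sc Section 6} we write $\rho,\sigma,A$ for $\rho^n,\sigma_n,A_n$. Let $S\in C^2$ with $S''$ compactly supported. Define $\bar q,\bar p$ by $\bar q'=S'\sigma'$ and $\bar p=S'\sigma-\bar q$. Since $\sum f_k\nabla f_k=0$, It\^o's formula gives, in the sense of distributions,
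\begin{equation}\label{ito}
\begin{split}
dS(\rho)={}&\Big[\Delta\int^\rho S'\big(A+\tfrac F2\sigma'^2\big)-AS''|\nabla\rho|^2+\tfrac12|\nabla f|^2\sigma^2S''\Big]dt\\
&-\sum_k\big[\nabla(f_k\bar q)+\bar p\,\nabla f_k\big]\cdot dw^k .
\end{split}
\end{equation}

\begin{proof}[Proof of {\sc Lemma \ref{bounded}}]
This is a Moser iteration, compare \cite{DGe19}. Let $p\ge2$ and $s=p+m-1$. Integrate \eqref{ito} over $\T^d$ with $S(\xi)=\xi^p$. This is justified by first cutting off $S''$ at large values. The source term is at most $Cp^2\int\rho^{s-1}$. The squared rate of the martingale is at most $Cp^2\int S(\rho)\int\rho^{s-1}$. By the Burkholder--Davis--Gundy inequality, for every stopping time $\vartheta\le T$,
\begin{equation}\label{Lp}
\mathbb E\Big[\sup_{t\le\vartheta}\int\rho^p+\int_0^\vartheta\!\!\int|\nabla\rho^{s/2}|^2\Big]\le C\|\rho_0\|_\infty^p+Cp^2\,\mathbb E\int_0^\vartheta\!\!\int\rho^{s-1}.
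\end{equation}
For $p=2$, conservation of mass and the Poincar\'e inequality then give $\mathbb E\iint\rho^{m+1}\le C$.

Put $\beta=1/(d+1)$, $p_i=2(1+\beta)^i$ and $s_i=p_i+m-1$. The H\"older and Sobolev inequalities give
$$\iint\rho^{s_{i+1}}\le C\Big(\sup_t\int\rho^{p_i}\Big)^\beta\iint\big(|\nabla\rho^{s_i/2}|^2+\rho^{s_i}\big).$$
For $\Gamma\ge1$ let $a_0=C\Gamma$ and $a_{i+1}=(C^{i+1}\Gamma a_i)^{1+\beta}$, with $C$ large. Apply \eqref{Lp}, stopping when the running integral of $\rho^{s_i}$ exceeds $a_i$. Markov's inequality yields
$$\PP\Big\{\iint\rho^{s_i}\le a_i,\ \iint\rho^{s_{i+1}}>a_{i+1}\Big\}\le2^{-i}/\Gamma .$$
So, with probability at least $1-3/\Gamma$, we have $\|\rho\|_\infty\le\sup_ia_i^{1/s_i}<\infty$. No constant depends on $n$.
\end{proof}

\section{Local properties of the regularized solution}
We now fix the data of {\sc Proposition \ref{osc}}. Constants $c,C$ may depend on $d,m,f,\varepsilon,\bar M$, and $\omega$ is always sufficiently small. Put
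$$\tau=\omega^2\varrho^2,\qquad R=\theta^{-1}(\tau M^{m-1}/\omega)^{1/2}.$$
Then $6R\le\varrho$ and
\begin{equation}\label{target}
Q(\omega^{m+1}\varrho)\subset[t_0-\tau/4,t_0]\times B_R(x_0).
\end{equation}
We rescale $[t_0-\tau,t_0]$ to $[0,1]$ and keep the notation $w^k$ for the rescaled Brownian motions. Define
$$u(t,y)=\frac{\rho(t_0-\tau+\tau t,\ x_0+Z_t+\lambda y)-\rho_*}{h},\qquad Z_t=\kappa\sqrt\tau\sum_kf_k(x_0)w_t^k .$$
We use two choices of the parameters:
\begin{align*}
\text{lower frame:}&\quad\rho_*=\mu,&&h=\omega,&&\lambda=R,&&\kappa=0;\\
\text{upper frame:}&\quad\rho_*=M,&&h\in[-\omega^2,-\delta],&&\lambda=\sqrt\omega R,&&\kappa=\sigma'(M).
\end{align*}
In both frames the hypothesis $\mu\le\rho\le M$ gives $u\ge0$. The upper frame moves with the level $M$, which removes the large part of the noise.

The rescaled diffusion and noise coefficients are
$$\nu(\xi)=\tau\lambda^{-2}A(\rho_*+h\xi),\qquad b(\xi)=\sqrt{F\tau}\,\lambda^{-1}\big(\sigma'(\rho_*+h\xi)-\kappa\big).$$
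In the lower frame, $\nu=\theta^2\omega M^{1-m}A(\mu+\omega\xi)$ and $b^2\le C\theta^2\omega M^{1-m}(\mu+\omega\xi)^{m-2}$. In the upper frame, $|\sigma''|\le CM^{m/2-2}$ on $[M/2,M]$, so
\begin{equation}\label{upframe}
c\theta^2\le\nu\le C\theta^2,\qquad|b|\le C\theta\omega^2M^{-3/2}\le\theta\qquad\text{on }[0,1].
\end{equation}
Hence in both frames
\begin{equation}\label{coef}
\nu\le C\theta^2\ \text{ and }\ b^2\le C\theta^2/\xi\ \text{ on }(0,1],\qquad\nu\ge\nu_0\ \text{ on }[\tfrac14,1],
\end{equation}
where $\nu_0=\omega^{m+1}$ in the lower frame and $\nu_0=c\theta^2$ in the upper frame. The singular part of the It\^o correction is measured by
$$\ell(\xi)=\int_{\min(\xi,1/4)}^{1/4}b^2 .$$
The bounds above show that
\begin{equation}\label{easy}
\ell(\xi)\le C\theta^2\one_{\{\xi<1/4\}},\qquad\text{except in the lower frame with }m=1 .
\end{equation}

Let $S\in C^2[0,\infty)$ vanish on $[k,\infty)$, where $k\le1$. Extend it to $\R$ so that $S'$ has compact support. Put
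$$P(\xi)=-\int_\xi^1S'(\nu+\tfrac12b^2),\qquad q(\xi)=-\int_\xi^1S'b .$$
Testing \eqref{ito} with a function translated by $Z_t$ and applying It\^o's product rule, we find
\begin{equation}\label{local}
\begin{split}
dS(u)={}&\big[\Delta(P(u)+E_2)+\nabla\cdot E_1+E_0-\nu(u)S''(u)|\nabla u|^2\big]dt\\
&-\sum_j\Big[\nabla\Big(\frac{f_j(x_0)}{\sqrt F}\,q(u)+G_j\Big)+H_j\Big]\cdot dw^j .
\end{split}
\end{equation}
Here, with $\mathsf C(x)=\sum_jf_j(x_0)f_j(x)$,
\begin{gather*}
E_0=\tfrac12\tau h^{-2}|\nabla f|^2\sigma^2S''(u),\qquad E_1=-\kappa\tau\lambda^{-1}\bar p\,\nabla\mathsf C,\qquad E_2=\kappa\tau\lambda^{-2}(F-\mathsf C)\bar q,\\
G_j=\sqrt\tau\lambda^{-1}(f_j-f_j(x_0))\bar q,\qquad H_j=\sqrt\tau\,\bar p\,\nabla f_j .
\end{gather*}
The derivatives of $f$ and $\mathsf C$ are taken in the original variable $x$. The functions $\bar p,\bar q$ are those associated with $\rho\mapsto S((\rho-\rho_*)/h)$, normalized to vanish for $u\ge k$. For $u\ge0$ they are bounded by $C|h|^{-1}\|S\|_{C^1[0,1]}$. Since $\varrho\le\delta^7$ and $|h|\ge\delta$, at points of $Q(\varrho)$ where $u\ge0$ we have
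\begin{equation}\label{err}
|E_0|+|E_1|+|E_2|+|G|_{\ell^2}+|H|_{\ell^2}\le\delta^4\|S\|_{C^2[0,1]}\one_{\{u<k\}} .
\end{equation}

The sequence in {\sc Proposition \ref{osc}} consists of the components of $Z/R$ and of all the martingales that appear in {\sc Sections 4--6}. Each is defined by deterministic choices of a frame, functions $S$, cut-off functions and a time interval, outside which its integrand is zero. They form at most $\omega^{-C}$ lists, each indexed by the step $i\ge0$ of an iteration. We interleave these lists.

From now on we work on the event that this sequence is $K$-good and that $\mu\le\rho\le M$ in $Q(\varrho)$. A martingale used at step $i$ then satisfies
\begin{equation}\label{good}
\sup|N|\le CK^2(i+1)\chi(\|N\|).
\end{equation}
In particular, for bounded $i$, a martingale with rate at most $C\theta$ is bounded by $\theta^{1/2}$. The rate of $Z/R$ is at most $C\theta\sqrt{\omega/M}$, so $|Z|\le R$. Thus \eqref{err} holds whenever $\lambda|y|\le5R$.

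Let $\frac12\le k'<k\le1$ with $k-k'\le\frac14$, and let $1\le r'<r\le3$. Put $D=\max\{(k-k')^{-1},(r-r')^{-1}\}$. Let $\phi\in C_c^\infty(B_r)$ be a standard cut-off function equal to $1$ on $B_{r'}$. Write $\beta=1/(d+1)$ and
$$a=|\{u<k\}\cap B_r|,\quad l=\int_{B_r}\ell(u),\quad l'=\int_{B_{r'}}\ell(u),\quad v=\phi\min\{(k-u)_+,\tfrac14\}^{3/2}.$$
Note that $v^2\ge D^{-3}$ on $\{u<k'\}\cap B_{r'}$.

\begin{lem}\label{energy}
There are martingales $N,N'$ with rates at most $CD\theta a$ such that, for $s\le t$,
\begin{gather}
\|v(t)\|_2^2+\nu_0\int_s^t\|\nabla v\|_2^2\le a(s)+CD^2\int_s^t(\theta^2a+l)+N_t-N_s,\label{E1}\\
\int_s^tl'\le Ca(s)+CD^2\int_s^t(\theta^2a+a^\beta l)+N'_t-N'_s .\label{E2}
\end{gather}
\end{lem}
\begin{proof}
Take $S(\xi)=(k-\xi)_+^3$. By \eqref{coef}, for $\xi\ge0$,
$$0\le P\le C(\theta^2\one_{\{\xi<k\}}+\ell),\qquad|q|\le C\theta\one_{\{\xi<k\}},\qquad SP\ge c\,\ell .$$
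Testing \eqref{local} with $\phi^2$ gives \eqref{E1}, because $v^2\le\phi^2S(u)$ and
$$\nu_0|\nabla v|^2\le\phi^2\nu S''|\nabla u|^2+CD^2\theta^2\one_{\{u<k\}\cap B_r}.$$

For \eqref{E2} let $U=(1-\Delta)^{-1}(\phi S(u))$ on $\R^d$. Then $U\ge0$. The kernel of $(1-\Delta)^{-1}$ belongs to $W^{1,(d+1)/d}$, so $\|U\|_{W^{1,\infty}}\le Ca^\beta$. Consequently
$$|\Delta(\phi U)+\phi^2S(u)|\le CD^2a^\beta\one_{B_r}.$$
Apply It\^o's formula to $\|\phi S(u)\|^2_{H^{-1}}=\ip{\phi S(u),U}$, which lies in $[0,a]$. To justify this, first mollify $\phi S(u)$ with a non-negative kernel. The dissipation is paired with a non-negative function, so it may be dropped before passing to the limit.

The main drift term is
$$2\ip{P(u),\Delta(\phi U)}\le-c\,l'+CD^2(\theta^2a+a^\beta l).$$
By \eqref{err}, the other drift terms are at most $CD^2\theta^2a$. The It\^o correction has the same bound, since $\nabla$ maps $L^2$ to $H^{-1}$. The martingale has rate at most $CD\theta a$. This proves \eqref{E2}.
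\end{proof}

\begin{lem}[De Giorgi lemma]\label{DG}
There is $C_0=C_0(d)$ such that, in either frame,
$$\iint_{[\frac12,1]\times B_2}\big(\one_{\{u<3/4\}}+\ell(u)\big)\le\nu_0^{C_0}\qquad\text{implies}\qquad u\ge\tfrac12\ \text{ on }[\tfrac34,1]\times B_1 .$$
The same holds for translated balls contained in $\{\lambda|y|\le5R\}$.
\end{lem}
\begin{proof}
Use the levels $\frac12+2^{-i-2}$, the radii $1+2^{-i}$ and the intervals $I_i=[\frac34-2^{-i-2},1]$. Let $a_i,l_i,v_i$ be the corresponding quantities. The sequence
$$Y_i=\|a_i\|_{L^4(I_i)}+\int_{I_i}l_i$$
is non-increasing, and $Y_0\le C\nu_0^{C_0/4}\leq 1$. Put $\iota=1/(10d)$. We write $\lesssim$ for an inequality up to a factor $C^{i+1}\nu_0^{-C'}$, where $C'$ is absolute.

Choose $s\in I_i\setminus I_{i+1}$ with $a_i(s)\lesssim Y_i$. Since $K^2\le\nu_0^{-1}$, inequalities \eqref{E1} and \eqref{good} give
$$\sup_{I_{i+1}}\|v_i\|_2^2+\int_{I_{i+1}}\|\nabla v_i\|_2^2\lesssim Y_i^{1-\iota}.$$
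We use the parabolic Sobolev inequality
\begin{equation}\label{sob}
\iint|v|^{2+4/d}\le C\big(\sup_t\|v\|_2^2\big)^{2/d}\iint|\nabla v|^2 .
\end{equation}
On $I_{i+1}$ we obtain $\sup a_{i+1}\lesssim Y_i^{1-\iota}$ and $\int a_{i+1}\lesssim Y_i^{(1-\iota)(1+2/d)}$. By interpolation,
$$\|a_{i+1}\|_{L^4(I_{i+1})}\lesssim Y_i^{(1-\iota)(1+5\iota)}.$$
Now use \eqref{E2} at step $i+1$, choosing $s$ in the same way:
$$\int_{I_{i+2}}l_{i+2}\lesssim\|a_{i+1}\|_{L^4(I_{i+1})}^{1-\iota}+Y_i^{1+(1-\iota)\beta}.$$
Therefore $Y_{i+2}\lesssim Y_i^{1+\iota}$. If $C_0$ is large in terms of $d$ and $\nu_0$ is small, this forces $Y_i\to0$.
\end{proof}

We fix $\varepsilon_0=\min\{\iota/5,1/(3C_0)\}$. In the next two sections $\eta=\omega^{(m+1)C_0+1}$. The proof of {\sc Proposition \ref{osc}} splits according to whether
\begin{equation}\label{alt}
|\{\rho(t_0-\tau)<\mu+\omega\}\cap B_{3R}(x_0)|\le\eta R^d
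\end{equation}
holds or fails.

\section{From small measure to a lower bound}
We work in the lower frame. When $m=1$, the function $\ell$ behaves like $\theta^2\log(1/\rho)$ and has no uniform bound. In one dimension the following lemma replaces \eqref{easy}.

\begin{lem}\label{flux}
If $m=d=1$, then for all $t\le1$,
$$\int_0^t\!\!\int_{B_3}\ell(u)\le4\int_0^t\!\!\int_{B_1}\ell(u)+C\theta^{1/2}.$$
\end{lem}
\begin{proof}
We apply \eqref{local} to $\tilde u=\rho/\omega$, that is, with $\rho_*=0$, on the whole rescaled circle of length $1/R$. Its coefficients $\tilde\nu,\tilde b$ satisfy $\tilde\nu\le C\theta^2$ and $\tilde b^2\le C\theta^2/\xi$ for all $\xi>0$.

Fix a convex $S\in C^2$ with $S'=-1$ on $[0,\frac12]$ and $S=0$ on $[1,\infty)$. Put $\xi_i=4^{-i}\theta$ and $S_i(\xi)=\xi_iS(\xi/\xi_i)$, with associated functions $P_i,\bar p_i,\bar q_i$. Then
$$|P_{i-1}-P_i|\le C\theta^2,\qquad|\bar p_i|+|\bar q_i|\le C\sqrt{\xi_i/\omega},\qquad E_0\le C\tau/\omega,\qquad E_1=E_2=0 .$$
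The first bound holds because $S_{i-1}'-S_i'$ is supported in $[\xi_i/2,4\xi_i]$. The next two follow from $\sigma(\rho)^2\le\rho$.

Let $\varphi\in C_c^\infty(B_4)$ be even, with $\one_{B_3}\le\varphi\le1$. Define $\psi\in C_c^\infty(B_4)$ by $\psi''(y)=\varphi(y)-4\varphi(4y)$. It is even and non-increasing in $|y|$. Let $I$ be the first integer with $2^{I+3}>1/R$. Put $\psi_i=\psi(2^{-i}\cdot)$ for $i<I$, and $\psi_I\equiv\psi(0)$.

Test the equation for $S_i(\tilde u)$ with $\psi_{i+1}-\psi_i\ge0$, and sum over $0\le i<I$. The initial value is at most $C\sum\xi_i2^i\le C\theta$. The terms $E_0$ contribute at most $C\tau/(\omega R)=C\theta^2R$. Since $\sqrt\tau/R=\theta\sqrt\omega$, the martingale has rate at most
$$C\theta\sum_i\sqrt{\xi_i}\,\big(\|(\psi_{i+1}-\psi_i)'\|_1+R\|\psi_{i+1}-\psi_i\|_1\big)\le C\theta .$$
Summation by parts and $\|\psi_i''\|_1\le C2^{-i}$ give
$$\sum_{i<I}\ip{P_i,\psi_{i+1}''-\psi_i''}=-\ip{P_0,\psi''}+\sum_{0<i<I}\ip{P_{i-1}-P_i,\psi_i''}\le-\ip{P_0,\psi''}+C\theta^2 .$$
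The final value and the dissipation are non-negative. Hence $\int_0^t\ip{P_0(\tilde u),\psi''}\le C\theta^{1/2}$.

Finally, $\psi''\ge\one_{B_3}-4\cdot\one_{B_1}$ and $P_0\ge0$. The lemma follows because
$$|2P_0(\tilde u)-\ell(u)|\le C\theta^2+\int_{\theta/2}^{\bar M/\omega}\tilde b^2\le C\theta^2K. \qedhere$$
\end{proof}

\begin{lem}\label{raise}
If \eqref{alt} holds, then $\rho\ge\mu+\omega/2$ on $[t_0-\tau/4,t_0]\times B_R(x_0)$.
\end{lem}
\begin{proof}
Apply {\sc Lemma \ref{energy}} with $s=0$, levels $\frac34+2^{-i-2}$ and radii $2+2^{-i}$. Only a bounded number of steps will be used. Put
$$X_i(t)=\sup_{[0,t]}a_i,\qquad\Pi_i(t)=\int_0^tl_i .$$
Both are non-increasing in $i$, and $a_i(0)\le\eta$ by \eqref{alt}.

We first claim that $\Pi_0(1)\le C\theta^{1/2}$. For $m>1$ this follows from \eqref{easy}. For $m=d=1$, inequalities \eqref{E1} and \eqref{E2} give, for every $t$,
$$X_1\le C(\theta^{1/2}+\Pi_0),\qquad\Pi_2\le C(\theta^{1/2}+X_1^\beta\Pi_0).$$
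By {\sc Lemma \ref{flux}},
$$\Pi_0(t)\le C\theta^{1/2}+C\big(\theta^{1/2}+\Pi_0(t)\big)^\beta\,\Pi_0(t).$$
As $\Pi_0$ is continuous and starts at zero, the claim follows. In all cases \eqref{E1} now gives $X_1(1)\le C\theta^{1/2}$.

From here on take $t=1$. By \eqref{good}, the martingales at step $i$ are bounded by $CK^3\theta(X_i+\eta)\le\theta^{1/2}(X_i+\eta)$. So
$$X_{i+1}\le C(\eta+\theta^{1/2}X_i+\Pi_i),\qquad\Pi_{i+1}\le C(\eta+\theta^{1/2}X_i+X_i^\beta\Pi_i).$$
For $i\ge1$ this gives $X_{i+2}+\Pi_{i+2}\le C\eta+C\theta^{\beta/2}(X_i+\Pi_i)$. After a number of steps depending only on $d,m,\varepsilon$, we reach $X_i+\Pi_i\le C\eta\le\nu_0^{C_0}$. {\sc Lemma \ref{DG}} completes the proof.
\end{proof}

\section{A logarithmic estimate in the moving frame}
In this section we assume that \eqref{alt} fails. We work in the upper frame with $h=-\omega^2$. Let $\mathcal L$ be the set of points of $d^{-1/2}\mathbb Z^d$ in $B_{4/\sqrt\omega}$. The unit balls centred at these $O(\omega^{-d/2})$ points cover $B_{3/\sqrt\omega}$. Since $\rho<\mu+\omega$ implies $u\ge1$, some $y_0\in\mathcal L$ satisfies
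\begin{equation}\label{seed}
|\{u(0)\ge1\}\cap B_1(y_0)|\ge c\eta .
\end{equation}
The point $y_0$ is random, so our sequence includes the martingales below for every choice of $y_0,y_1\in\mathcal L$. Put
$$\Theta(\xi)=1-(1-\delta)(1-\xi)_+^3,\qquad V=\Theta(u),\qquad g=-L^{-1}\log V .$$
The function $\Theta$ is concave and of class $C^2$. We have $\delta\le V\le\min(1,\delta+3u)$ and $0\le g\le1$.

\begin{lem}\label{spread}
$\big|\{g\le\frac18\}\cap\big([0,\frac14]\times B_2(y_0)\big)\big|>\omega$.
\end{lem}
\begin{proof}
Suppose not. Fix an integer $i_*$. For $0\le i\le i_*$ put
$$p_i=\tfrac12(1+\tfrac2d)^{i-i_*},\quad I_i=[0,\tfrac18+2^{-i-3}],\quad a_i=\int_{B_{1+2^{-i}}(y_0)}V^{p_i},\quad Y_i=\|a_i\|_{L^4(I_i)} .$$
Then $\int_{I_0}a_0\le\omega+Ce^{-p_0L/8}\le2\omega$, so $Y_0\le\omega^{1/5}$.

Use \eqref{local} with $S=1-\Theta^{p_i}$, and test with $\phi^2$, where $\phi$ is a cut-off function between the $i$-th and the $(i+1)$-th ball. We have $S''(u)|\nabla u|^2\ge|\nabla V^{p_i/2}|^2$. Constants may be subtracted from $P$ and $q$, and \eqref{upframe} gives
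$$|P(u)-P(0)|+|q(u)-q(0)|\le CV^{p_i}.$$
The errors \eqref{err} are at most $C\delta^2\le V^{p_i}$. So $v=\phi V^{p_i/2}$ satisfies, for $t\le s$,
$$\|v(t)\|_2^2+c\nu_0\int_t^s\|\nabla v\|_2^2\le a_i(s)+C\int_t^sa_i+N_s-N_t,$$
where $N$ has rate at most $Ca_i$. Choose $s\in I_i\setminus I_{i+1}$ with $a_i(s)\le CY_i$. By \eqref{good},
\begin{equation}\label{back}
\sup_{I_{i+1}}\|v\|_2^2+\nu_0\int_{I_{i+1}}\|\nabla v\|_2^2\le CK^2Y_i^{1-\iota}.
\end{equation}
Since $V\le1$, we have $a_{i+1}\le\|v\|_2^2$. Also $a_{i+1}\le\int v^{2+4/d}$. By \eqref{sob} and interpolation,
$$Y_{i+1}\le C\nu_0^{-1/4}\big(K^2Y_i^{1-\iota}\big)^{1+5\iota}\le\theta^{-1}Y_i^{1+3\iota}\le Y_i^{1+2\iota},$$
as long as $Y_i\le\omega^{1/5}$. The last step uses $\varepsilon\le\iota/5$. Now \eqref{back} for $i=i_*$, evaluated at time zero, and \eqref{seed} give
$$c\eta\le CK^2\omega^{(1-\iota)(1+2\iota)^{i_*}/5}.$$
This is false for small $\omega$ if $i_*$ is large in terms of $d$ and $m$.
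\end{proof}

\begin{lem}\label{drop}
If \eqref{alt} fails, then $\rho\le M-\delta$ on $[t_0-\tau/4,t_0]\times B_R(x_0)$.
\end{lem}
\begin{proof}
Let $y_1\in\mathcal L$. Let $y(t)$ equal $y_0$ on $[0,\frac14]$, equal $y_1$ on $[\frac12,1]$, and be affine in between. Then $|\dot y|^2\le C/\omega$. Let $\phi$ be a fixed radially non-increasing cut-off function between $B_2$ and $B_3$, translated to the centre $y(t)$. Put $\bar g=\int\phi^2g/\int\phi^2$.

For $S=-L^{-1}\log\Theta$ we have $S''\ge LS'^2$, $|P|\le C\theta^2$ and $|q|\le\theta$. Testing \eqref{local} with $\phi^2$ gives
$$d\int\phi^2g+\nu_0L\int\phi^2|\nabla g|^2\,dt\le\Big(C\theta^2+|\dot y|\int\phi^2|\nabla g|\Big)dt+dN,$$
where $N$ has rate at most $C\theta$. By \eqref{param}, $\nu_0L=c/(\omega\theta)$. Young's inequality therefore bounds the term with $\dot y$ by half the dissipation plus $C\theta$. This is the step that determines the size of $L$. With the weighted Poincar\'e inequality \cite[Lemma 3]{Mo}, we obtain
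\begin{equation}\label{log}
\bar g(t)\le\bar g(s)+C\theta^{1/2}\quad(s\le t),\qquad\iint\phi^2(g-\bar g)^2\le C\iint\phi^2|\nabla g|^2\le C\omega\theta .
\end{equation}

If $\bar g>\frac14$ throughout $[0,\frac14]$, then {\sc Lemma \ref{spread}} gives $\iint\phi^2(g-\bar g)^2\ge\omega/64$, contradicting \eqref{log}. Hence $\bar g\le\frac13$ on $[\frac14,1]$. Using \eqref{log} again,
$$\big|\{g\ge\tfrac12\}\cap\big([\tfrac12,1]\times B_2(y_1)\big)\big|\le\omega .$$

The function $\hat u=4u/\sqrt\delta$ is the rescaled solution in the upper frame with $h=-\omega^2\sqrt\delta/4$. If $\hat u<1$, then $V\le\sqrt\delta$, so $g\ge\frac12$. By \eqref{easy}, the integral in {\sc Lemma \ref{DG}} for $\hat u$, centred at $y_1$, is at most $2\omega$. This is less than $\nu_0^{C_0}$ because $2\varepsilon C_0<1$. Therefore
$$M-\rho\ge\omega^2\sqrt\delta/8\ge\delta\qquad\text{for }(t,y)\in[\tfrac34,1]\times B_1(y_1).$$
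As $y_1$ is arbitrary, this covers $B_{3R}(x_0+Z_t)$ in the original variables. That ball contains $B_R(x_0)$.
\end{proof}

{\sc Lemmas \ref{raise}} and {\sc \ref{drop}}, together with \eqref{target}, prove {\sc Proposition \ref{osc}}.

\section{Formation of steep fronts}
In this section we prove {\sc Proposition \ref{front}}. Now $d=1$, $\sigma(\xi)=\xi^{m/2}$ and $A(\xi)=m\xi^{m-1}$. We argue with classical solutions of
\begin{equation}\label{det}
\partial_t\rho=(\rho^m)_{xx}-\sigma(\rho)_x\,\dot z
\end{equation}
for smooth paths $z$ with $z(0)=0$. The first lemma justifies this.

\begin{lem}\label{WZ}
Fix a smooth positive initial datum. Almost surely, for every sequence of smooth paths $z^n\to\sqrt Fw^1$ uniformly, the solutions of \eqref{det} converge in $C([0,T];L^1)$ to the solution of \eqref{eq}.
\end{lem}
\begin{proof}
The solutions of \eqref{det} take values in a fixed compact subset of $(0,\infty)$. They are bounded in $L^\infty(BV)\cap L^2(H^1)$, uniformly in the path. By the stability theorem of Gess and Souganidis \cite[Section 2]{GS}, solutions for two paths $z,z'$ differ in $C([0,T];L^1)$ by at most $C(\|z-z'\|_\infty^{1/2}+\|z-z'\|_\infty)$. So the limit exists, does not depend on the sequence, and is adapted.

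To identify it we use the transported test functions of \cite{LPS}. For $\phi\in C^\infty(\T)$, fixed $t$ and $h=z_t-z_r$, equation \eqref{det} gives
$$\frac d{dr}\int\!\!\int_1^{\rho(r,x)}\phi(x+\sigma'(\xi)h)\,d\xi\,dx=\int\phi(x+\sigma'(\rho)h)(\rho^m)_{xx}=\ip{\rho^m,\phi''}+O\Big(|h|\int(1+\rho_x^2)\Big).$$
Integrate over $[s,t]$ and expand in $z_t-z_s$. With $\Psi'=\sigma'^2$ we find
\begin{align*}
\ip{\rho_t-\rho_s,\phi}={}&(z_t-z_s)\ip{\sigma(\rho_s),\phi'}+\tfrac12(z_t-z_s)^2\ip{\Psi(\rho_s),\phi''}+\int_s^t\ip{\rho^m,\phi''}\\
&+O\Big(|z_t-z_s|^3+\operatorname*{osc}_{[s,t]}z\int_s^t\!\!\int(1+\rho_x^2)\Big).
\end{align*}
Sum over a partition, let $n\to\infty$, and then let the mesh tend to zero. The limit solves the It\^o form of \eqref{eq} weakly. It lies in $L^2(H^1)$ and is bounded away from $0$ and $\infty$. By It\^o's formula it is a kinetic solution, and uniqueness identifies it.
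\end{proof}

The next lemma shows that the region of low density persists. From now on $C$ depends only on $m$.

\begin{lem}\label{vacuum}
There is $c_1\in(0,1)$ such that the following holds for small $\omega$, with $Z=c_1\min(1,\omega^{1-m/2})$. Let $\rho$ solve \eqref{det}, with $0<\rho(0)\le1$ and $\rho(0)\le\omega/2$ on $[-\frac14,\frac14]$. If $t\le Z^2$ and $|z|\le Z$ on $[0,t]$, then $|\{\rho(t)<\omega\}|\ge\frac1{16}$.
\end{lem}
\begin{proof}
For $\xi\in[\omega/2,1]$ put
$$X^\pm(t,\xi)=\sigma'(\xi)z(t)\pm\Big(\frac18-\frac{C_1t}Z+2Z|\sigma'(\xi)-\sigma'(\omega/2)|\Big).$$
Then $\pm X^\pm_\xi$ equals $|\sigma''(\xi)|$ times a function of $t$ with values in $[Z,3Z]$. Therefore
$$A/|X^\pm_\xi|\le C\xi^{1+m/2}/Z,\qquad\partial_\xi\big(A/|X_\xi^\pm|\big)\le C_1/Z,$$
which fixes $C_1$. For small $c_1$ we have $\frac1{16}\le\pm X^\pm\le\frac14$.

Define a continuous function $\bar\rho$ by $\bar\rho(t,X^\pm(t,\xi))=\xi$, with $\bar\rho=\omega/2$ between these two graphs and $\bar\rho=1$ outside them. On each graph,
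$$\partial_t\bar\rho-(\bar\rho^m)_{xx}+\sigma(\bar\rho)_x\dot z=|\bar\rho_x|\big(C_1/Z-\partial_\xi(A/|X^\pm_\xi|)\big)\ge0 .$$
The two corners at level $1$ add non-negative Dirac masses to the left side. The two corners at level $\omega/2$ add negative ones of size at most $C\omega^{1+m/2}/Z$. Since $\rho(0)\le\bar\rho(0)$, the $L^1$ comparison principle gives
$$\int(\rho(t)-\bar\rho(t))_+\le C\omega^{1+m/2}.$$
So $\{\rho(t)\ge\omega\}\cap[-\frac1{16},\frac1{16}]$ has measure at most $C\omega^{m/2}$.
\end{proof}

An \emph{increasing branch} of $\rho$ is a smooth function $X(t,\xi)$ with $\rho(t,X(t,\xi))=\xi$ and $X_\xi>0$. Recall that $\zeta=z$ for $m<2$ and $\zeta=-z$ for $m>2$. The following estimate is the source of the double logarithm: discarding a fraction $\epsilon$ of the levels costs only a factor $\sqrt{\log(1/\epsilon)}$ in width.

\begin{lem}[Compression]\label{compress}
There are $c_3\in(0,1)$ and $C_2$, depending only on $m$, such that the following holds with $v=c_3\omega^{m/2-1}$. Let $[a,b]\subset[\omega,2\omega]$ with $b-a\ge\omega/2$, and let $X$ be an increasing branch on $[s,s+\tau]\times[a,b]$. Suppose that
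$$X(s,b)-X(s,a)\le vh,\qquad\zeta(s+\tau)=\max_{[s,s+\tau]}\zeta=\zeta(s)+h .$$
Then, for $0<\epsilon\le\frac18$,
$$X(s+\tau,b-\epsilon\omega)-X(s+\tau,a+\epsilon\omega)\le C_2\,v\sqrt{\omega\tau\log(1/\epsilon)} .$$
\end{lem}
\begin{proof}
Equation \eqref{det} becomes $X_t=\sigma'\dot z-\partial_\xi(A/X_\xi)$. Hence
$$\partial_tX_\xi=-|\sigma''|\dot\zeta-\partial_\xi^2(A/X_\xi).$$
Let $\pi(\xi)=(\xi-a)(b-\xi)/(b-a)$. Define concave functions $D(t,\cdot)$, $p$ and $g$, all vanishing at $a$ and $b$, by
$$-D_{\xi\xi}=X_\xi,\qquad-p''=|\sigma''|,\qquad-g''=1/\pi .$$
Explicitly,
$$g(\xi)=(\xi-a)\log\frac{b-a}{\xi-a}+(b-\xi)\log\frac{b-a}{b-\xi}.$$
For a suitable $c_3$ we have $v\pi\le p\le Cv\pi$. The Green function of $[a,b]$ with one argument equal to $\xi$ is at most $\pi(\xi)$. So $D(s,\cdot)\le vh\pi\le hp$.

Integrating the equation for $X_\xi$ twice shows that $D_t+p\dot\zeta-A/X_\xi$ is affine in $\xi$. It is negative at both endpoints. Therefore
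\begin{equation}\label{sub}
D_t<-p\,\dot\zeta+\frac{\bar A}{-D_{\xi\xi}},\qquad\bar A=m(2\omega)^{m-1}.
\end{equation}

For $\kappa>0$ put $\lambda=\bar A\tau/(v\kappa)$ and
$$\bar D(t,\xi)=\Big(\zeta(s+\tau)-\zeta(t)+\kappa\,\frac{t-s}\tau\Big)p(\xi)+\lambda g(\xi).$$
The coefficient of $p$ is non-negative, so $-\bar D_{\xi\xi}\ge\lambda/\pi$. It follows that
$$\bar D_t+p\,\dot\zeta=\frac{\kappa p}\tau\ge\frac{\bar A\pi}\lambda\ge\frac{\bar A}{-\bar D_{\xi\xi}} .$$
We have $D\le\bar D$ at $t=s$ and at $\xi=a,b$. At a positive maximum of $D-\bar D$ we would have $D_t\ge\bar D_t$ and $-D_{\xi\xi}\ge-\bar D_{\xi\xi}>0$, contradicting \eqref{sub}. Thus $D(s+\tau,\cdot)\le\kappa p+\lambda g$.

Put $a'=a+\epsilon\omega$ and $b'=b-\epsilon\omega$. At time $s+\tau$, concavity gives
$$X(b')-X(a')=D_\xi(a')-D_\xi(b')\le\frac{D(a')+D(b')}{\epsilon\omega}\le Cv\Big(\kappa+\frac{\bar A\,\tau}{v^2\kappa}\log\frac1\epsilon\Big).$$
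Since $\bar A/v^2=C\omega$, the choice $\kappa^2=\omega\tau\log(1/\epsilon)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of {\sc Proposition \ref{front}}]
Put $c_2=(16C_2)^{-2}$ and $\epsilon=e^{-c_2F/\omega}$. Then $J=\lfloor1/(4\epsilon)\rfloor$, and the bound in {\sc Lemma \ref{compress}} equals $\frac v{16}\sqrt{F\tau}$. For small $\omega$,
$$w_0(\omega)<vh_0=\eta c_1c_3\min(1,\omega^{m/2-1}).$$
For $m>2$ this follows from the hypothesis on $\rho_0$. For $m<2$ it holds because $w_0(\omega)\to0$.

Fix a Brownian path in $E(\eta,Z)$. Take partitions with mesh tending to zero that contain $t_0,\dots,t_J$. Choose smooth paths which agree with the Brownian path at the nodes and are monotone between consecutive nodes. These paths are bounded by $Z$ on $[0,t_J]$. On each $[t_j,t_{j+1}]$, $j<J$, they satisfy the hypothesis on $\zeta$ in {\sc Lemma \ref{compress}} with $h=h_j$.

Approximate $\rho_0$ uniformly by a fixed sequence of smooth positive functions with exactly two critical points. By {\sc Lemma \ref{WZ}} and the $L^1$ contraction, a diagonal sequence of solutions of \eqref{det} converges to $\rho$ in $C([0,T];L^1)$. Let $\tilde\rho$ be a sufficiently late member of this sequence.

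By {\sc Lemma \ref{vacuum}} and conservation of mass, for $t\le t_J$ both $\{\tilde\rho(t)<\omega\}$ and $\{\tilde\rho(t)>2\omega\}$ have measure at least some $c_0=c_0(\rho_0)>0$. For $\xi\in[\omega,2\omega]$, the function $\tilde\rho-\xi$ solves a linear parabolic equation with smooth coefficients on $\T$. By Angenent's theorem \cite{An}, its number of zeros does not increase, and drops whenever there is a multiple zero. There are two zeros initially and at least two at all times considered. So there are always exactly two, and both are simple. Hence $\tilde\rho$ has an increasing branch $X$ on $[0,t_J]\times[\omega,2\omega]$.

Put $a_j=(1+j\epsilon)\omega$ and $b_j=(2-j\epsilon)\omega$. By induction, {\sc Lemma \ref{compress}} and \eqref{cascade} give
$$X(t_j,b_j)-X(t_j,a_j)\le vh_j\qquad(0\le j\le J).$$
Now $a_J\le\frac54\omega$, $b_J\ge\frac74\omega$ and $vh_J\le2^{-J}vZ\le2^{-J}$. The sets $\{\tilde\rho(t_J)\le a_J\}$ and $\{\tilde\rho(t_J)\ge b_J\}$ are therefore arcs of length at least $c_0$, at distance at most $2^{-J}$. Along a subsequence their endpoints converge. The limiting arcs have the required property for $\rho(t_J)$.
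\end{proof}

\end{document}
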